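# Modular properties of the fundamental fermionic forms of the Virasoro minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Welsh expressed every minimal model character $\chi^{p,p'}_{r,s}$ through a sum of fundamental fermionic forms, and suggested that the forms themselves might behave well under the modular group. We give a bosonic expression for every one of these forms: it is a theta series over a cone, divided by $(q)_\infty$. We also obtain its complete asymptotic expansion at $q=1$, which factors into a series depending on $s$ and a series depending on $r$. Under a coprimality condition, a Galois conjugate of the expansion is shown to diverge whenever one of the two Takahashi trees branches. In particular, for prime $p$ and $p'$, a form is a finite combination of modular forms and powers of $q$ if and only if it is the only form in the expression for its character.

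## 1. Prologue

### 1.1. Introduction

Throughout, $p$ and $p'$ are coprime with $3\le p<p'$, and $1\le r<p$, $1\le s<p'$. The normalised Virasoro characters are
$$
\chi^{p,p'}_{r,s}=\frac1{(q)_\infty}\sum_{\lambda\in\mathbb Z}\Big(q^{\lambda^2pp'+\lambda(p'r-ps)}-q^{(\lambda p+r)(\lambda p'+s)}\Big),
$$
and each is a modular function up to a power of $q$.

The systematic study of their fermionic expressions began with Kedem, Klassen, McCoy and Melzer [9]. Berkovich, McCoy and Schilling [3] treated all $r$ when $s$ is a Takahashi length. Welsh [13, (1.16)] treated all $r$ and $s$:
$$
\chi^{p,p'}_{r,s}=\sum_{\boldsymbol u^L,\boldsymbol u^R}F(\boldsymbol u^L,\boldsymbol u^R)\;+\;(\text{zero, or a character of a smaller model}).\tag{1.1}
$$
Here $\boldsymbol u^L$ and $\boldsymbol u^R$ run over the leaves of two trees, built from $s$ and from $r$. The *fundamental fermionic form* $F(\boldsymbol u^L,\boldsymbol u^R)$ is the manifestly positive multiple sum [13, (1.17)].

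The forms in (1.1) share one quadratic form, and Welsh observed that their constant terms lie close to minus the modular anomaly. He therefore raised the question of their individual modular properties [13, §10]. That question is the subject of this paper.

Our combinatorial tool is a $q$-analogue of the reflection principle. Such principles go back to the partition sieve [1, 2], and are known for the major index [5, 10]. Testing a $q$-hypergeometric sum for modularity by its expansion at $q=1$ is the method of Zagier [14] and of Vlasenko and Zwegers [12]. Its arithmetic side is developed in [7]. That method usually inspects a few coefficients of a given sum. Here the number of summation variables is unbounded, and we use the growth of the coefficients. Divergent expansions of this kind are familiar for false theta functions [11]. The simplest of our series are of the types studied by Zwegers [15] and by Bringmann and Nazaroglu [4].

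The results fall short in two respects. The bosonic expression and the asymptotic expansion hold for every form, but the non-modularity theorem needs a coprimality hypothesis. Also, we do not address the larger problem with which [13] ends, the extension to the $W_n$ algebras, on which see [8].

### 1.2. Structure of this paper

The rest of this prologue recalls what is needed from [13] and states the results. Section 2 proves the reflection principle, and Section 3 deduces the bosonic expression. Section 4 obtains the expansion at $q=1$, and Section 5 proves non-modularity. Section 6 discusses the remaining cases. Appendix A gives an example.

### 1.3. Continued fractions

Let $p'/p=[c_0,\dots,c_n]$ with $c_n\ge2$. Put $t_l=c_0+\dots+c_{l-1}-1$ and $t=t_{n+1}-1$. The convergents $y_l/z_l$ are given by
$$
(y_{-1},z_{-1})=(0,1),\qquad (y_0,z_0)=(1,0),\qquad (y_{l+1},z_{l+1})=c_l(y_l,z_l)+(y_{l-1},z_{l-1}).
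$$
An index $j$ is in *zone* $l$ if $t_l<j\le t_{l+1}$, and then
$$
(\kappa_j,\tilde\kappa_j)=(y_{l-1},z_{l-1})+(j-t_l)(y_l,z_l).
$$
In particular $(\kappa_{t_l},\tilde\kappa_{t_l})=(y_l,z_l)$. Set
$$
\mathcal S=\{\kappa_j,\,p'-\kappa_j:0\le j<t\},\qquad \tilde{\mathcal S}=\{\tilde\kappa_j,\,p-\tilde\kappa_j:t_1<j<t\}.
$$
The tree for $s$ has a single leaf exactly when $s\in\mathcal S$. The tree for $r$ has a single leaf exactly when $r\in\tilde{\mathcal S}$.

### 1.4. Paths and stages

A path is a sequence of integers $h_0=s,h_1,\dots,h_L=b,h_{L+1}=c$ with steps $\pm1$. Put
$$
\varphi(h)=\lfloor ph/p'\rfloor,\qquad r(b,c)=\varphi(c)+\tfrac12(b-c+1).
$$
Then $r(b,c)$ is $\varphi(b)$ or $\varphi(b)+1$. Let $d_i$ be the number of down steps among the first $i$ steps. For $1\le i\le L$, vertex $i$ has weight

- $d_i$, if it is entered from below and $r(h_i,h_{i+1})=\varphi(h_i)+1$;
- $i-d_i$, if it is entered from above and $r(h_i,h_{i+1})=\varphi(h_i)$;
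- $0$ otherwise.

The weight of a path is the sum of these. On paths with all heights strictly between $0$ and $p'$, this is the form of the Forrester–Baxter weight [6] used in [13, §2.3].

A *marked point* is a pair $P=(h,\rho)$ with $0\le h\le p'$ and $r(h,h+1)=r(h,h-1)=\rho$. We call $h$ its height and $\rho$ its label. The pairs $(0,0)$ and $(p',p)$ are marked points.

A *stage* is an ordered pair $(P,P^*)$ of marked points, its *walls*. The wall $P^*$ is its *exit*. Its *widths* are $u=|h-h^*|$ and $v=|\rho-\rho^*|$.

The following collects [13, Lemmas 8.5–8.7, Note 8.11, Lemmas 9.2, 9.5, 9.8, 9.12, 9.14 and Theorem 9.15]. It is all that we use about $F$.

**Proposition 1.1 (Welsh).** *For each form $F$ in (1.1) there are $b,c$ with $r(b,c)=r$, and two possibly empty sequences of stages, left and right. Each sequence is nested, with $s$, respectively $b$, strictly inside its innermost stage. The form $F$ is the limit as $L\to\infty$ of the generating function of the paths strictly between $0$ and $p'$ which satisfy the following.*

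1. *For each left stage, the path visits $P^*$, and does so before any visit to $P$.*
2. *For each right stage, the path visits $P^*$, and does so after every visit to $P$.*
3. *If both sequences are non-empty, the first visit to the outermost left exit is no later than the last visit to the outermost right exit.*

*The left sequence has the following structure.*

- (a) *It consists of* tree stages, *which are present exactly when $s\notin\mathcal S$, possibly surrounded by one* boundary stage. *The latter is $((0,0),(y_n,z_n))$ or $((p',p),(p'-y_n,p-z_n))$.*
- (b) *The outermost tree stage has exit $(\kappa_\sigma,\tilde\kappa_\sigma)$ or $(p'-\kappa_\sigma,p-\tilde\kappa_\sigma)$, for some $\sigma<t$. The tree stages have widths $(\kappa_\tau,\tilde\kappa_\tau)$, where the indices $\tau<\sigma$ decrease strictly inwards. Each $\tau$ is one of $t_1,\dots,t_{n-1}$, except that the outermost may be $t_n-1$ if $c_n\ge3$, $c_{n-1}\ge2$ and $\sigma>t_n$.*
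- (c) *The exit of each stage either equals the exit of the next, or lies strictly between the walls of the next.*

*The right sequence may begin with stages whose exits have label $r$. Once these are omitted, $r$ lies strictly between the labels of the innermost remaining stage. Statements (a)–(c) then hold with $r$ and $\tilde{\mathcal S}$ in place of $s$ and $\mathcal S$, and with labels in place of heights.*

We *reduce* the two sequences as follows. Delete every stage whose exit equals that of the stage just inside it, and every right stage whose exit has label $r$. Number the surviving left stages $1,\dots,k$ and the surviving right stages $1,\dots,l$, from the inside out. Quantities attached to right stages carry a prime.

If $s\notin\mathcal S$, the outermost surviving left tree stage is the *principal* left stage. It has the exit described in (b). The principal right stage is defined in the same way when $r\notin\tilde{\mathcal S}$.

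### 1.5. The bosonic expression

Let $\mathcal W$ be the set of words $W=W_1\cdots W_k\,W_0\,W'_l\cdots W'_1$ in marked points such that:

- $W_i$ alternates between the walls of left stage $i$, and ends with its exit;
- $W_0$ alternates between $(0,0)$ and $(p',p)$, and may be empty;
- $W'_j$ alternates between the walls of right stage $j$, and begins with its exit.

For any word $W=(h_1,\rho_1)\cdots(h_m,\rho_m)$, put $h_0=s$, $\rho_{m+1}=r$ and $D_i=\sum_{j\le i}|h_j-h_{j-1}|$. Define
$$
E(W)=\frac12\sum_{i=1}^m\Big((s-h_i)(\rho_{i+1}-\rho_i)+D_i\,|\rho_{i+1}-\rho_i|\Big).\tag{1.2}
$$

**Theorem 1.2.** *Every fundamental fermionic form satisfies*
$$
F=\frac1{(q)_\infty}\sum_{W\in\mathcal W}(-1)^{m-k-l}\,q^{E(W)},
$$
*where $m$ is the length of $W$.*

The exponent can be diagonalised. The walls of each stage span a line in the $(h,\rho)$-plane. In both sequences we treat $(0,0)$ and $(p',p)$ as the walls of one further stage.

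Let $\theta_i=v_i/u_i$ and $\lambda_i=\theta_i-\theta_{i+1}$. Let $m_i$ be the height at which the lines of left stages $i$ and $i+1$ meet. Define $\theta'_j=u'_j/v'_j$, $\lambda'_j$ and $m'_j$ likewise, with heights and labels exchanged. Put
$$
\mathcal Q=\sum_{i=1}^k\frac{\lambda_i}4(X_i-m_i)^2+\sum_{j=1}^l\frac{\lambda'_j}4(Y_j-m'_j)^2+\frac{(pX-p'Y_l)^2}{4pp'},\tag{1.3}
$$
where $Y_0=r$. Let $C$ be the value of $\mathcal Q$ at $X_i=X=s$ and $Y_j=r$.

We shall see that $E(W)=\mathcal Q-C$, with the variables running over reflected images of $s$ and $r$. Thus $q^C(q)_\infty F$ is a theta series of rank $k+l+1$ over a cone. The number $C-\frac1{24}$ is the modular anomaly of $\chi^{p,p'}_{r,s}$ plus one correction for each stage.

### 1.6. The expansion at $q=1$

Write $q=e^{-\varepsilon}$. For left stage $i$, with wall heights $h_i$ and $h_i^*$, define an operator by
$$
\mathcal P_i\,e^{\mathrm i\omega X}=e^{\mathrm i\omega h_i^*}\,\frac{\sin\omega(X-h_i)}{\sin\omega(h_i^*-h_i)}.\tag{1.4}
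$$
Extend it to polynomial multiples of $e^{\mathrm i\omega X}$ by differentiating in $\omega$. Let $G_i$ be multiplication by $\exp(-\varepsilon\lambda_i(X-m_i)^2/4)$. Define the formal power series
$$
S^L(\varepsilon;\omega)=\big[\mathcal P_1G_1\cdots\mathcal P_kG_k\sin\omega X\big]_{X=s}.
$$
Define $S^R(\varepsilon;\omega)$ in the same way from the right stages, with labels in place of heights and $r$ in place of $s$.

**Theorem 1.3.** *As $\varepsilon\to0^+$, to all orders in $\varepsilon$,*
$$
q^C(q)_\infty F\sim4\sqrt{\frac{\pi}{pp'\varepsilon}}\;e^{-\pi^2/pp'\varepsilon}\;S^L(\varepsilon;\pi/p')\,S^R(\varepsilon;\pi/p).
$$

### 1.7. Modularity

Let $\mathcal M$ be the space of finite sums $\sum q^{a_i}f_i$. Here the $a_i$ are constants, and the $f_i$ are weakly holomorphic modular forms of any weights and multipliers on subgroups of finite index.

**Theorem 1.4.** *Suppose that either*

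1. *$s\notin\mathcal S$, and the width $u$ of the principal left stage is prime to $p'$; or*
2. *$r\notin\tilde{\mathcal S}$, and the width $v$ of the principal right stage is prime to $p$.*

*Then $F\notin\mathcal M$.*

If $s\in\mathcal S$ and $r\in\tilde{\mathcal S}$, then (1.1) shows that $F$ is a character or a difference of two characters. Since $0<u<p'$ and $0<v<p$, we obtain:

**Corollary 1.5.** *Let $p$ and $p'$ be prime. A form in (1.1) lies in $\mathcal M$ if and only if it is the only form in (1.1).*

## 2. Path combinatorics

### 2.1. Outline of proof

We first remove the bounds on the heights. The paths that visit given marked points in a given order are then counted by a single Gaussian polynomial, and inclusion–exclusion gives Theorem 1.2.

The sum attached to each stage is next written as a contour integral. This yields Theorem 1.3, one stage at a time.

Finally, if $F\in\mathcal M$ then every Galois conjugate of its expansion converges. We choose a conjugate whose frequency lies very near a pole of (1.4) for the principal stage, and show that this pole forces divergence.

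### 2.2. Free solutions

Put $d=(L+s-b)/2$. Removing the last vertex shows that the generating function $G(b,c;L)$ of all paths on $\mathbb Z$ satisfies
$$
G(b,c;L)=\begin{cases}G(b-1,b;L-1)+q^{L-d}\,G(b+1,b;L-1)&\text{if }r(b,c)=\varphi(b),\\[2pt] q^{d}\,G(b-1,b;L-1)+G(b+1,b;L-1)&\text{if }r(b,c)=\varphi(b)+1.\end{cases}\tag{2.1}
$$
For $x\equiv s\pmod 2$, which we call a *source*, define
$$
B_x(b,c;L)=q^{(s-x)\,r(b,c)/2}\begin{bmatrix}L\\ (L+x-b)/2\end{bmatrix}_q .
$$

**Lemma 2.1.** *Each $B_x$ satisfies (2.1). If $(h,\rho)$ is a marked point, then $B_x=q^{(h-x)\rho}B_{2h-x}$ at $b=h$.*

*Proof.* We have $r(b-1,b)=\varphi(b)$ and $r(b+1,b)=\varphi(b)+1$. With $N=(L+x-b)/2$, the two cases of (2.1) therefore become the two standard recurrences
$$
\begin{bmatrix}L\\N\end{bmatrix}=\begin{bmatrix}L-1\\N\end{bmatrix}+q^{L-N}\begin{bmatrix}L-1\\N-1\end{bmatrix}=q^N\begin{bmatrix}L-1\\N\end{bmatrix}+\begin{bmatrix}L-1\\N-1\end{bmatrix}.
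$$
The second claim follows from the symmetry $N\leftrightarrow L-N$. $\square$

### 2.3. The reflection principle

A path *contains* the word $W=P_1\cdots P_m$ if it visits the heights of these points at weakly increasing times, all at most $L$.

The route $s\to P_1\to\dots\to P_m\to b$ consists of $m+1$ legs. Each leg is directed up or down, and a leg of length zero may be given either direction. A letter is *turning* if its two legs have opposite directions.

Start with the source $s$. At each turning letter $(h,\rho)$ in succession, replace $x$ by $2h-x$ and record a factor $q^{(h-x)\rho}$. If $x_i$ is the source after the $i$th letter, then $x_i=h_i\mp D_i$, with the upper sign when the next leg goes up.

**Lemma 2.2.** *The generating function of the paths on $\mathbb Z$ that contain $W$ is the product of the recorded factors and $B_{x_m}$. When $r(b,c)=r$, it equals*
$$
q^{E(W)}\begin{bmatrix}L\\ \frac12(L-D_m-|b-h_m|)\end{bmatrix}_q .
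$$

*Proof.* We use induction on $m$. For $m=0$, both sides satisfy (2.1) and agree at $L=0$.

Let $m\ge1$. If $b=h_m$, a path contains $W$ exactly when it contains $P_1\cdots P_{m-1}$. The claim then follows from the induction hypothesis and Lemma 2.1, for either direction of the last leg.

Now let $b$ range over one side of $h_m$. There a path contains $W$ exactly when its first $L-1$ steps do, so the generating function satisfies (2.1). The proposed expression does too, because $x_m$ is fixed on this side. Both vanish at $L=0$, since $x_m\ne b$, and they agree at $b=h_m$. So they agree for all $L$.

With $x_0=s$, the total exponent is
$$
\tfrac12\sum_i(x_i-x_{i-1})\rho_i+\tfrac12(s-x_m)r=\tfrac12\sum_i(s-x_i)(\rho_{i+1}-\rho_i).
$$
Labels increase weakly along an upward leg and decrease weakly along a downward leg. Substituting $x_i=h_i\mp D_i$ gives (1.2). $\square$

## 3. Mazy runs

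### 3.1. Proof of Theorem 1.2

A stage whose exit equals that of the stage inside it imposes no further condition, so we delete these stages at once.

Consider formal sums of paths, multiplied by concatenation. Let $U(h,P)$ be the sum of the paths from $h$ that end on their first arrival at $P$. Suppose $h$ lies strictly inside a stage $(P,P^*)$. Let $\mathcal E^*$ and $\mathcal E$ be the sums of the paths from $h$ that end on first meeting a wall, that wall being $P^*$ and $P$ respectively. Then
$$
U(h,P^*)=\mathcal E^*+\mathcal E\,U(P,P^*),\qquad U(h,P)=\mathcal E+\mathcal E^*U(P^*,P).
$$
Iterating these gives
$$
\mathcal E^*=U(h,P^*)-U(h,P)U(P,P^*)+U(h,P^*)U(P^*,P)U(P,P^*)-\cdots.\tag{3.1}
$$
This is a signed sum over the alternating words that end with $P^*$.

A path counted in Proposition 1.1 splits uniquely into three parts. The first leaves the left stages through their exits, one after another. The last is the time reversal of such a piece for the right stages. The middle part is any path joining them that avoids $0$ and $p'$.

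Expand the first and last parts by (3.1). Applying (3.1) to the walls $0$ and $p'$ expands the middle part as the signed sum, over alternating words $W_0$, of all paths containing $W_0$.

Each resulting product is the sum of all paths containing the concatenated word, each taken once. To see this, locate the left letters as early as possible and the right letters as late as possible. Lemma 2.2 now evaluates every term.

In a word of length $m$, all but boundedly many legs join the two walls of one stage. Such a leg changes both height and label by at least $1$. Hence
$$
E(W)\ge \tfrac14m^2-O(m).\tag{3.2}
$$
We may therefore let $L\to\infty$ term by term, and each Gaussian polynomial tends to $1/(q)_\infty$.

It remains to remove an innermost right stage whose exit $P^*$ has label $r$. By (1.2), appending $P^*$ to a word does not change $E$. So the endings $P^*P$ and $P^*PP^*$ cancel, as do the next two, and so on. Only the ending $P^*$ survives, and it may be dropped. $\square$

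### 3.2. Adding a stage

For a marked point $P=(h,\rho)$, put $(R_Pf)(X)=q^{(h-X)\rho}f(2h-X)$. Given a word with directed legs, whose turning letters are $P_{i_1},\dots,P_{i_e}$, define
$$
q^{E_W(X,Y)}=R_{P_{i_1}}\cdots R_{P_{i_e}}\,q^{-XY/2}.
$$
Then $E(W)=E_W(s,r)+sr/2$. The function $E_W$ is affine in each variable, and its $XY$ coefficient is $\pm\frac12$.

The identity $R_Pq^{-XY/2}=q^{(\rho-Y)h}q^{-X(2\rho-Y)/2}$ shows that right letters act on $Y$ just as left letters act on $X$. From now on, the two sides are symmetric under the exchange of heights and labels.

Let $\Phi_{i,j}(X,Y)$ be the signed sum of $q^{E_W(X,Y)}$ over the words $W_i\cdots W_kW_0W'_l\cdots W'_j$. Their legs are directed as they are inside the words of $\mathcal W$. For definiteness, legs of length zero go up, and the final leg of a word of $\mathcal W$ goes up exactly when $r\ge\rho_m$. Theorem 1.2 says that
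$$
(q)_\infty F=q^{sr/2}\,\Phi_{1,1}(s,r).
$$
Put $V_{k+1}(X)=pX^2/4p'$ and $V'_{l+1}(Y)=p'Y^2/4p$. Summing over $W_0$ alone gives
$$
\Phi_{k+1,l+1}(X,Y)=q^{-V_{k+1}(X)-V'_{l+1}(Y)}\sum_w(-1)^wq^{(p\,wX-p'Y)^2/4pp'},\tag{3.3}
$$
where $w$ runs over the group generated by the reflections in $0$ and $p'$.

Let left stage $i$ lie on the line $\rho=\theta_ih+\eta_i$, and put $V_i(X)=\theta_iX^2/4+\eta_iX/2$. For either wall we have $(h-X)\rho=V_i(2h-X)-V_i(X)$.

Write $\Phi_{i+1,j}=\Phi^++\Phi^-$, according as the leg leaving $P_i^*$ goes up or down. Let $\mathfrak D_i$ be the group generated by the reflections in $h_i$ and $h_i^*$, and put $\epsilon_i=\operatorname{sgn}(h_i^*-h_i)$. For $\operatorname{Re}X_0$ between the walls, summing over $W_i$ gives
$$
\Phi_{i,j}(X_0,Y)=\epsilon_i\sum_{w\in\mathfrak D_i}(-1)^wq^{V_i(wX_0)-V_i(X_0)}\cdot\begin{cases}\ \ \Phi^+(wX_0,Y)&\text{if }\operatorname{Re}wX_0<h_i^*,\\ -\Phi^-(wX_0,Y)&\text{if }\operatorname{Re}wX_0>h_i^*.\end{cases}\tag{3.4}
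$$
Indeed, the words $W_i$ produce each image on the inner side of $h_i^*$ once. If $P_i^*$ is turning, it reflects that image to the other side.

The difference $V_i-V_{i+1}$ is $\lambda_i(X-m_i)^2/4$ plus a constant. Iterating (3.4) and its right analogue, and ending with (3.3), therefore gives $E(W)=\mathcal Q-C$, as asserted in §1.5.

**Note 3.1.** If $k=1$ and $l=0$, let $(h^*,\rho^*)$ be the exit. Then (3.4) reads
$$
q^C(q)_\infty F=\epsilon_1\sum_{X,Y}\pm\,\frac{\operatorname{sgn}(Y-\rho^*)-\operatorname{sgn}(X-h^*)}2\;q^{\lambda_1(X-m_1)^2/4+(pX-p'Y)^2/4pp'}.\tag{3.5}
$$
Here $X$ runs over the images of $s$ under $\mathfrak D_1$, and $Y$ over the images of $r$ under the reflections in $0$ and $p$. The sign is the parity of the number of reflections. When $Y=\rho^*$ the two sides of $h^*$ give equal contributions, which justifies the value $\operatorname{sgn}0=0$.

For $\lambda_1<0$ the quadratic form is indefinite, as in [15]. For $\lambda_1>0$ it is positive definite, and (3.5) is a false theta series, as in [4].

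## 4. The limit $q\to1$

Put $\omega=\pi/p'$, $\omega'=\pi/p$ and $A=\omega\omega'$.

We consider $\Phi_{i,j}$ on two vertical lines. The real part of $X$ is the height of $P^*_{i-1}$, or $s$ if $i=1$. The real part of $Y$ is the label of $P'^*_{j-1}$, or $r$ if $j=1$. The imaginary parts $\xi$ and $\xi'$ are confined to the box
$$
|\xi|\le T:=\omega'/\varepsilon,\qquad |\xi'|\le\omega/\varepsilon .
$$
Note that $\omega T=A/\varepsilon$. In the box, (3.2) gives the crude bound
$$
\sum_W\big|q^{E_W(X,Y)}\big|\le\varepsilon^{-O(1)}e^{\varepsilon|\xi\xi'|/2}\le\varepsilon^{-O(1)}e^{\omega'|\xi'|/2}.\tag{4.1}
$$
Set $\Psi_{i,j}=\frac14\sqrt{pp'\varepsilon/\pi}\;e^{A/\varepsilon}\,\Phi_{i,j}$.

**Lemma 4.1.** *Define formal series in $\varepsilon$ by*
$$
\hat\Psi_{k+1,l+1}=q^{-V_{k+1}(X)-V'_{l+1}(Y)}\sin\omega X\,\sin\omega'Y,\qquad \hat\Psi_{i,j}=q^{-V_i}\,\mathcal P_i\,q^{V_i}\,\hat\Psi_{i+1,j},
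$$
*and by the analogous rule for right stages. For all $N$ and all $\eta>0$, the difference between $\Psi_{i,j}$ and the first $N$ terms of $\hat\Psi_{i,j}$ is*
$$
O\big(\varepsilon^Ne^{(\omega+\eta)|\xi|+(\omega'+\eta)|\xi'|}\big),\tag{4.2}
$$
*uniformly in the box.*

*Proof.* By Poisson summation, (3.3) becomes
$$
\Psi_{k+1,l+1}=q^{-V_{k+1}-V'_{l+1}}\sum_{\nu\ge1}e^{-(\nu^2-1)A/\varepsilon}\sin\nu\omega X\,\sin\nu\omega'Y .
$$
Put $\beta=\omega|\xi|+\omega'|\xi'|\le2A/\varepsilon$. The $\nu$th term of the sum is at most $e^{\beta-(\nu-1)^2A/\varepsilon}$ in modulus. The prefactor is bounded, and may be replaced by its Taylor polynomial with error (4.2). This proves the initial case.

By symmetry it suffices to add a left stage. We drop the index $i$, suppress $Y$, and write $X_0$ for the argument, with imaginary part $\xi_0$. Since $u\le y_n<p'/2$ and $v<p$, we have
$$
\mu:=\frac\pi u-\frac{\theta\omega'}2>\omega .
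$$
For a right stage, the corresponding inequality follows from $v\le z_n\le p/2$ and $u<p'$. We may assume that $\omega+\eta<\mu$.

If $|\xi_0|>T-1$, the claim follows from (4.1), because $e^{\eta|\xi_0|}$ exceeds every power of $1/\varepsilon$. So let $|\xi_0|\le T-1$. The kernel
$$
K(X_0,X)=\frac\pi{2u}\Big(\cot\frac{\pi(X-X_0)}{2u}-\cot\frac{\pi(X+X_0-2h^*)}{2u}\Big)
$$
has a simple pole of residue $(-1)^w$ at each $X=wX_0$. On the lines $\operatorname{Re}X=h^*$ and $|\xi|=T$ it is $O(e^{-\pi(|\xi|-|\xi_0|)_+/u})$.

Apply the residue theorem to $Kq^V\Phi^+$ on the part of the strip $|\xi|\le T$ to the left of $h^*$, and to $Kq^V\Phi^-$ on the part to the right. By (3.4),
$$
\Psi_{i,j}(X_0)=\frac{\epsilon}{2\pi\mathrm i}\int_{h^*-\mathrm iT}^{h^*+\mathrm iT}K(X_0,X)\,q^{V(X)-V(X_0)}\,\Psi_{i+1,j}(X)\,dX+H,\tag{4.3}
$$
where $H$ collects the four horizontal half-lines.

We first bound $H$. In a term of $\Phi^+$, with $Y$ real, the coefficient of $X$ in the exponent is $-\tilde\rho/2$. Here $\tilde\rho$ is $\rho^*$ plus the total variation of the label along the remaining legs, so $\tilde\rho\ge\rho^*$. For real $X<h^*$, the exponent $V(X)+E_W$ therefore exceeds its value at $h^*$ by at least $\theta(X-h^*)^2/4$. The same holds for $\Phi^-$ when $X>h^*$.

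Also, for $|\xi|\le T$,
$$
\tfrac14\varepsilon\theta(\xi^2-\xi_0^2)\le\tfrac12\theta\omega'(|\xi|-|\xi_0|)_+ .\tag{4.4}
$$
Together with (4.1), these estimates give
$$
|H|\le\varepsilon^{-O(1)}e^{\omega T-\mu(T-|\xi_0|)+\omega'|\xi'|}\le\varepsilon^{-O(1)}e^{-\eta T}e^{(\omega+\eta)|\xi_0|+\omega'|\xi'|},
$$
which is of the size (4.2).

On the vertical segment, (4.4) bounds $Kq^{V(X)-V(X_0)}$ by a constant times $e^{-\mu(|\xi|-|\xi_0|)_+}$. We now make three changes to the integral:

1. replace $\Psi_{i+1,j}$ by its truncated expansion, using the induction hypothesis with $\eta/2$;
2. replace $q^{V(X)-V(X_0)}$ by its Taylor polynomial;
3. extend the segment to the whole line.

Since $\omega+\eta<\mu$, each change has an error of the size (4.2).

Finally, for $|\operatorname{Re}\zeta|<\pi/u$,
$$
\frac\epsilon{2\pi\mathrm i}\int_{\operatorname{Re}X=h^*}K(X_0,X)\,e^{\mathrm i\zeta X}\,dX=e^{\mathrm i\zeta h^*}\frac{\sin\zeta(X_0-h)}{\sin\zeta(h^*-h)}.\tag{4.5}
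$$
For non-real $\zeta$ this follows by closing the contour and summing two geometric series, and the rest follows by continuity. Thus the integral acts as $\mathcal P_i$. $\square$

The left and right operators act on different variables, so $\hat\Psi_{1,1}$ is a product. Evaluating it at $(s,r)$ and collecting the constants into $q^{-C}$ proves Theorem 1.3.

## 5. Divergence

We prove Theorem 1.4 in case 1. Case 2 follows by exchanging $(h,u,y_l,p')$ with $(\rho,v,z_l,p)$ throughout.

The *type* of a series $\sum a_N\varepsilon^N$ is $\limsup(|a_N|/N!)^{1/N}$. Multiplication by a convergent series does not increase it.

### 5.1. Removing the boundary stage

Suppose that stage $k$ is a boundary stage. Then $m_k=h_k\in\{0,p'\}$, so $G_k\sin(\pi X/p')$ is odd about $h_k$. By (1.4), $\mathcal P_k$ fixes $\sin\zeta(X-h_k)$ and all its $\zeta$-derivatives of even order. It therefore fixes $G_k\sin(\pi X/p')$.

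So deleting this stage changes $S^L(\varepsilon;\pi/p')$ only by a factor $e^{a\varepsilon}$. From now on, stage $k$ is the principal stage. We write $u,v,h,h^*,\rho^*,\lambda,m$ for its data.

### 5.2. Arithmetic of the stages

Put $\Delta=pu-p'v$, so that $|\lambda|=|\Delta|/up'$.

**Lemma 5.1.** *The following hold.*

1. *$u\ge2$, $|\Delta|\ge2$, $p'\ge3u$ and $|\Delta|u\le4p'/3$.*
2. *For $i<k$, we have $u_i<u$, $p'\ge5u_i$ and $\sum_{j=i}^{k-1}|\lambda_j|\le2/u_i^2$.*
3. *$\Delta$ does not divide $ph^*-p'\rho^*$.*

*Proof.* Put $e_a=|py_a-p'z_a|$. Then $e_n=1$, $e_{n-1}=c_n$, and
$$
e_{a-1}=c_ae_a+e_{a+1},\qquad p'=e_ay_{a+1}+e_{a+1}y_a,\qquad p=e_az_{a+1}+e_{a+1}z_a .
$$
Every stage has an integer strictly inside it, so its width is at least $2$.

If $u=y_a$ with $a\le n-1$, then $|\Delta|=e_a\ge2$ and $p'\ge2y_{a+1}+y_a\ge3y_a+2y_{a-1}$. We also have $e_ay_a<p'$ and $u_i\le y_{a-1}$.

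Otherwise $u=y_n-y_{n-1}$, $|\Delta|=c_n+1$ and $p'=c_ny_n+y_{n-1}$. Here $c_n\ge3$, $y_n\ge2y_{n-1}$ and $u_i\le y_{n-1}$.

In both cases, part 1 and the first two claims of part 2 follow.

The slopes $\theta_i$ are convergents of $v/u$. Consecutive convergents differ by the reciprocal of the product of their denominators. This product at least doubles at each step, which gives the last claim of part 2.

For part 3, let $\sigma$ lie in zone $f$. Then
$$
e:=|ph^*-p'\rho^*|=e_{f-1}-(\sigma-t_f)e_f ,
$$
and $0<e<e_{f-1}$. If $u=y_f$, then $e\equiv e_{f+1}\not\equiv0\pmod{e_f}$. If $u=y_a$ with $a<f$, then $e<e_a$. In the remaining case $f=n$, and $e<c_n<|\Delta|$. $\square$

### 5.3. A growth estimate

**Lemma 5.2.** *Let $H(w_1,\dots,w_K)$ be holomorphic, and bounded by $B$, on the set where $\sum_{j\ge i}|w_j|\le\delta_i$ for all $i$. Put*
$$
\tau=\max_i\ \delta_i^{-2}\sum_{j=i}^K|\lambda_j| .
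$$
*Then the coefficient of $\varepsilon^N$ in $\exp\big(\frac\varepsilon4\sum\lambda_j\partial_j^2\big)H\big|_{w=0}$ has modulus at most $Be^K(N+1)^{2K}N!\,\tau^N$.*

*Proof.* Consider the term containing $\prod\partial_j^{2N_j}$, where $\sum N_j=N$. By the Cauchy–Schwarz inequality, the polydisc with radii $\sqrt{|\lambda_j|N_j/N\tau}$ lies in the given set. Cauchy's estimate and $(2N_j)!\le4^{N_j}N_j!^2$ then bound the term by
$$
B(N\tau)^N\prod_j\frac{N_j!}{N_j^{N_j}}\le Be^K(N+1)^KN!\,\tau^N .
$$
There are at most $(N+1)^K$ terms. $\square$

This applies to our series, because $G_j$ is obtained by applying $\exp(\varepsilon\lambda_j\partial_j^2/4)$ to multiplication by $e^{\mathrm iw_j(X-m_j)}$. If the initial frequency is $\zeta$, the frequencies that reach $\mathcal P_i$ have the form $\pm\zeta\pm w_K\pm\dots\pm w_i$.

**Lemma 5.3.** *The series $S^L(\varepsilon;\pi/p')$ has type at most $15/(2\pi^2)$.*

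*Proof.* By (4.5), $H$ is holomorphic as long as the frequencies reaching $\mathcal P_i$ have modulus less than $\pi/u_i$. So we may take any $\delta_i<\pi/u_i-\pi/p'$, and this bound is at least $2\pi/3u_i$. By Lemma 5.1,
$$
u_i^2\sum_{j=i}^k|\lambda_j|\le2+\tfrac43 .
$$
Lemma 5.2 now gives the result. $\square$

### 5.4. A conjugate of larger type

Since $u$ is prime to $p'$, we can choose integers $f,g$ with $fu-gp'=1$. Put
$$
\omega_1=\pi f/p',\qquad\omega_*=\pi g/u,\qquad\delta=\omega_1-\omega_*=\frac{\pi}{up'},\qquad\tau_0=\frac{|\lambda|}{\delta^2}=\frac{|\Delta|up'}{\pi^2}.
$$
Lemma 5.1 gives $\tau_0\ge6u^2/\pi^2\ge24/\pi^2$.

**Lemma 5.4.** *The series $S^L(\varepsilon;\omega_1)$ has type $\tau_0$.*

*Proof.* We have
$$
G_k\sin\omega_1X=\exp\big(\tfrac14\varepsilon\lambda\,\partial_\zeta^2\big)\sin\big(\omega_1m+\zeta(X-m)\big)\Big|_{\zeta=\omega_1}.
$$
Define $I_J(\zeta)$ and $g_J(\zeta)$ by
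$$
\sum_J\varepsilon^JI_J(\zeta)=\big[\mathcal P_1G_1\cdots\mathcal P_{k-1}G_{k-1}\sin\zeta(X-h)\big]_{X=s},
$$
$$
g_J(\zeta)=\frac{\sin(\omega_1m+\zeta(h^*-m))}{\sin\zeta(h^*-h)}\,I_J(\zeta).
$$
The coefficient of $\varepsilon^N$ in $S^L(\varepsilon;\omega_1)$ is then
$$
\sum_{M+J=N}\frac{(\lambda/4)^M}{M!}\,g_J^{(2M)}(\omega_1).\tag{5.1}
$$

*The inner stages.* Since $g$ is prime to $u$ and $u_i<u$, the distance from $\omega_*$ to $(\pi/u_i)\mathbb Z$ is at least $\pi/uu_i$. The distance from the disc $|\zeta-\omega_1|\le\delta$ to this set is therefore at least
$$
\frac\pi{uu_i}-2\delta\ge\frac{3\pi}{5uu_i}.
$$
Now $2(5/3)^2<6$. Lemmas 5.1 and 5.2 thus provide $R>\delta$ and $\tau<\tau_0$ such that every $I_J$ is holomorphic on $|\zeta-\omega_1|\le R$, with
$$
|I_J(\zeta)|=O(J!\,\tau^J).
$$
We take $R$ so close to $\delta$ that $\omega_*$ is the only zero of $\sin\zeta u$ in this disc.

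*The residue of $g_0$ at $\omega_*$ is not zero.* By (1.4), $I_0(\omega_*)$ is a product of quotients of numbers $\sin\omega_*d$, with $d$ an integer and $0<|d|<u$. None of these vanishes.

For the other factor, write $m=p'\alpha$ and $h^*-m=u\beta$. Since the two lines meet at height $m$,
$$
p'\alpha+u\beta=h^*,\qquad p\alpha+v\beta=\rho^* .
$$
Hence $\Delta\beta=ph^*-p'\rho^*$, and $\beta\notin\mathbb Z$ by Lemma 5.1.

The numerator of the other factor at $\omega_*$ is $\sin\pi(f\alpha+g\beta)$. Suppose that $f\alpha+g\beta$ is an integer. Since $p'\alpha+u\beta$ is an integer and $fu-gp'=1$, it follows that $\beta\in\mathbb Z$. This is a contradiction.

*Conclusion.* Cauchy's formula gives
$$
\frac{g_J^{(2M)}(\omega_1)}{(2M)!}=\frac{\operatorname{Res}_{\omega_*}g_J}{\delta^{2M+1}}+O\big(J!\,\tau^JR^{-2M}\big).
$$
Put $b_M=\tau_0^M(2M)!/(4^MM!)$, so that $b_M\sim M!\,\tau_0^M/\sqrt{\pi M}$. The term $J=0$ of (5.1) has modulus asymptotic to a non-zero multiple of $b_N$. The other terms contribute
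$$
O\Big(\sum_{J\ge1}b_{N-J}\,J!\,\tau^J\Big)=o(b_N),
$$
because $\tau<\tau_0$. $\square$

### 5.5. Proof of Theorem 1.4

By (1.4), each coefficient of $2\mathrm i\,e^{-\mathrm i\omega s}S^L(\varepsilon;\omega)$ is a rational function of $e^{2\mathrm i\omega}$ over $\mathbb Q$. Its denominator is a product of factors $1-e^{2\mathrm i\omega u_i}$ and a power of $e^{2\mathrm i\omega}$.

Let $\Sigma^L$ be this normalised series at $\omega=\pi/p'$. Its coefficients lie in $\mathbb Q(e^{2\pi\mathrm i/p'})$. Its constant term is a product of quotients of non-zero sines, up to a non-zero factor. The corresponding series $\Sigma^R$ has coefficients in $\mathbb Q(e^{2\pi\mathrm i/p})$, and also has a non-zero constant term.

Suppose that $F\in\mathcal M$. Then $q^C(q)_\infty F\in\mathcal M$. Expand each modular form at the cusp $0$. This writes $q^C(q)_\infty F$ as a sum of exponentials $e^{-a/\varepsilon}$, over a discrete set of $a$ that is bounded below. The coefficient of each exponential is a finite sum of terms $\text{const}\cdot\varepsilon^\kappa e^{a'\varepsilon}$.

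Such a coefficient is either identically zero or asymptotic to a non-zero multiple of a power of $\varepsilon$. Comparison with Theorem 1.3 shows that, for some $d$, the series $\varepsilon^d\Sigma^L\Sigma^R$ is an exponential polynomial. Equivalently, it has the form $\sum a_N\varepsilon^N/N!$, where the $a_N$ satisfy a linear recurrence with constant coefficients. This property implies convergence, and is preserved by field automorphisms.

As $p$ and $p'$ are coprime, there is an automorphism $\pi_f$ that fixes $e^{2\pi\mathrm i/p}$ and raises $e^{2\pi\mathrm i/p'}$ to the power $f$. Both $\Sigma^L\Sigma^R$ and $\pi_f(\Sigma^L)\Sigma^R$ converge, and the first has a non-zero constant term. So $\pi_f(\Sigma^L)$ is the product of $\Sigma^L$ and a convergent series.

By Lemma 5.3, its type is at most $15/(2\pi^2)$. But it is a non-zero multiple of $S^L(\varepsilon;\omega_1)$, whose type is at least $24/\pi^2$ by Lemma 5.4. This contradiction proves the theorem. $\square$

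## 6. Discussion

The forms in (1.1) do have a modular structure, but it is that of the theta series over cones with exponent (1.3). Each stage adds one to the rank, and the signs of the $\lambda_i$ and $\lambda'_j$ give the signature. Under the hypothesis of Theorem 1.4, the poles of the principal stage prevent each term from being modular. The resulting divergences cancel only in the sum (1.1).

The coprimality hypothesis cannot simply be dropped from our proof. For $(p,p')=(3,10)$ and $s=5$, the left stage has walls $(4,1)$ and $(6,2)$, so $u=2$ and $m_1=5$. Then (1.4) gives $S^L(\varepsilon;\pi/10)=\frac12$ exactly. Any failure of modularity must here be found in the exponentially smaller terms. We expect Corollary 1.5 to hold for all coprime $p$ and $p'$, but have not proved it.

## Appendix A. Example

Let $(p,p')=(3,13)$, $r=1$ and $s=6$. The tree for $r$ has one leaf, and the tree for $s$ has two. Both forms have a single left stage, with walls $(5,1)$ and $(8,2)$, and no right stage.

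The form whose exit is $(8,2)$ has $\boldsymbol u^L=(0,-1,0,1,1)$ and $\boldsymbol u^R=(0,0,0,1,0)$. It is
$$
F=\sum_{\substack{n_1,n_2,n_3\ge0\\ m\ge1\text{ odd}}}\frac{q^{N_1^2+N_2^2+N_3^2+m(m-1)/2-1/4}}{(q)_{n_1}(q)_{n_2}(q)_{n_3}(q)_m},
$$
where $N_3=n_3+m/2$, $N_2=N_3+n_2+\frac12$ and $N_1=N_2+n_1$.

Here $\lambda_1=4/39$, $m_1=13/2$ and $C=1/6$. Let $\psi_1(X)=1,-1$ for $X\equiv0,4\pmod6$, and let $\psi_2(Y)=\pm1$ for $Y\equiv\pm1\pmod 6$, both being zero otherwise. Then (3.5) gives
$$
(q)_\infty F=\sum_{X,Y\in\mathbb Z}\psi_1(X)\psi_2(Y)\,\frac{\operatorname{sgn}(Y-2)-\operatorname{sgn}(X-8)}2\;q^{\frac{(2X-13)^2+(3X-13Y)^2}{156}-\frac16}.
$$
The right side begins $q^2-q^4+q^{10}-q^{12}-\cdots$. Both expressions give
$$
F=q^2+q^3+q^4+2q^5+3q^6+4q^7+6q^8+8q^9+12q^{10}+16q^{11}+21q^{12}+\cdots.
$$
By Corollary 1.5, neither this form nor $\chi^{3,13}_{1,6}-F$ lies in $\mathcal M$.
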